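\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ub}{\overline{u}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The optimal vanishing viscosity rate]
{The optimal vanishing viscosity rate for bounded vorticity under
Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

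\begin{abstract}
We study the vanishing viscosity limit in a bounded planar domain under
Navier boundary conditions, with a bounded measurable friction
coefficient and bounded initial vorticity $\omega^0$. The known bounds
on the velocity error have the form $\nu^{\frac12\exp(-Ct)}$, up to
logarithms, even without a boundary. We prove that the error is
$o(\sqrt{\nu})$ in $L^\infty([0,T];L^q)$, $2\le q<\infty$, whenever
$T<c/(q\delta)$. Here $c$ depends only on the domain and $\delta$ is the
$L^\infty$-distance from $\omega^0$ to the continuous functions. For
continuous vorticity the rate therefore holds on every finite time
interval. Examples in the disk show that the rate cannot be improved,
that a power of $\nu$ can be lost at any prescribed time beyond
$\pi/((q-1)A)$ when $\abs{\omega^0}\le A$, and that a power can be lost
immediately in each of Yudovich's classes of unbounded vorticities.
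\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent Throughout, $\Omega$ is a bounded connected open subset of
$\R^2$, possibly with holes, whose boundary $\Gamma$ is $C^{2,\eta}$ for
some $\eta>0$. We compare two flows with the same initial velocity
$u^0$. One is the solution $\ub$ to the Euler equations. The other is the
solution $u_\nu$ to the Navier-Stokes equations with viscosity $\nu$ and
the \textit{Navier boundary conditions}
\begin{equation}\label{e:Navier}
  u_\nu\cdot\bn=0,\qquad
  2D(u_\nu)\bn\cdot\bt+\alpha\,u_\nu\cdot\bt=0\quad\text{on }\Gamma.
\end{equation}
Here $\alpha\in L^\infty(\Gamma)$ may have either sign, $D(v)$ is the
symmetric part of $\nabla v$, $\bn$ is the outward unit normal, and
$\bt=\bn^\perp$.

Clopeau, Mikeli\'c, and Robert \cite{CMR} proved that $u_\nu\to\ub$ when
the initial vorticity $\omega^0$ is bounded. Lopes Filho, Nussenzveig
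Lopes, and Planas \cite{FLP} obtained convergence along a subsequence for
$\omega^0\in L^p$, $p>2$. Kelliher, in Theorem 8.4 of \cite{K}, gave a
rate for vorticity in the classes of Yudovich \cite{Y95}, assuming that
$\eta>1/2$ and that $\alpha$ has more than half a derivative. For bounded
vorticity his estimate is
\begin{equation}\label{e:Old}
  \norm{u_\nu(t)-\ub(t)}_{L^2(\Omega)}
  \le C(\nu t)^{\frac12\exp(-C\norm{\omega^0}_{L^\infty}t)},
\end{equation}
with the square root of this rate in $L^2(\Gamma)$. Strong convergence of
the vorticity is now known as well; see Demmel and Wiedemann \cite{DW},
and Demmel \cite{D}, who treats every $p>1$. Those theorems give no rate
for $u_\nu-\ub$.

The exponent in \eqref{e:Old} goes back to Chemin's result \cite{C} in
the whole plane, and it reappears on the torus in the work of Constantin,
Drivas, and Elgindi \cite{CDE}. The best bound we know of for general
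bounded vorticity is that of Seis \cite{S} in the plane,
$(\nu/\abs{\log\nu})^{\frac12\exp(-Ct)}$. He records the expectation that
the true order is $\sqrt\nu$. Rates of $\sqrt\nu$ or better are known
when the Euler velocity is more regular: see \cite{CW,AD} for smooth
vortex patches, and \cite{IP,IS} for smooth flows under
\eqref{e:Navier}.

Our main result, Theorem~\ref{T:Main}, removes the loss in the exponent.
Let $\delta\le\norm{\omega^0}_{L^\infty}$ be the distance in $L^\infty$
from $\omega^0$ to $C(\overline\Omega)$. There is a time
$T_*=c(\Omega)/\delta$ such that
\begin{equation}\label{e:New}
  \norm{u_\nu-\ub}_{L^\infty([0,T];L^q(\Omega))}=o(\sqrt\nu)
  \quad\text{if } 2\le q<\infty \text{ and } T<2T_*/q.
\end{equation}
For $T<T_*$ the rate in $L^2(\Gamma)$ is $o(\nu^{1/3})$. After $T_*$ our
exponent decays, at a speed governed by $\delta$ instead of
$\norm{\omega^0}_{L^\infty}$. If $\omega^0$ is continuous then
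$T_*=\infty$, although $\ub$ need not be Lipschitz. The proof also works
on the torus.

Theorem~\ref{T:Sharp} shows that \eqref{e:New} is sharp in three
respects. First, the restriction on $T$ is necessary, and has the right
order in both $q$ and the size of $\omega^0$. In particular, the expected
rate $\sqrt\nu$ is false in the disk for general bounded vorticity and
large times. Second, no specific rate better than $o(\sqrt\nu)$ holds for
all continuous vorticities. Third, \eqref{e:New} fails for arbitrarily
small $T$ as soon as $\norm{\omega^0}_{L^p}$ is allowed to grow with $p$,
however slowly. For such unbounded vorticities we do not improve the
bound of \cite{K}, and we do not determine the best exponent at large
times for discontinuous vorticity.

To prove \eqref{e:New} we write $u_\nu-\ub$ as the Leray projection of a
field that solves a parabolic system without pressure. This is a variant
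of the impulse formulation of Kuz'min \cite{Ku} and Oseledets \cite{O}.
We estimate that field in $L^{p(t)}$ with $p(t)$ decreasing, so that the
unboundedness of $\nabla\ub$ costs integrability instead of a power of
$\nu$. Decreasing exponents were used for gradients of transported
scalars by Elgindi and Jeong \cite{EJ} and in Lemma 2 of \cite{CDE}. Bru\`e
and Nguyen \cite{BN} used exponential integrability of $\nabla\ub$, and
its improvement for continuous vorticity, to propagate Sobolev
regularity.

Our examples place short waves of the kind studied in \cite{FV,LH} in the
hyperbolic flow of Bahouri and Chemin \cite{BC}; see also \cite{KS,J}.
The scheme of creating a large deformation, adding an oscillation, and
summing over scales follows Bourgain and Li \cite{BL}. He, Huang, and
Yang \cite{HHY} recently found a different kind of separation between
viscous and inviscid flows, for smooth data at times of order
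$\log(1/\nu)$.

We write $v^\perp=(-v^2,v^1)$, $\nabla^\perp=(-\partial_2,\partial_1)$,
and $\omega(v)=\partial_1v^2-\partial_2v^1$. Repeated indices are summed,
and matrices carry the Euclidean norm. The norm of $L^p(\Omega)$ is
$\norm{\cdot}_p$ and the inner product of $L^2(\Omega)$ is
$(\cdot,\cdot)$. We always take $\nu\le1$. Constants $C$ and $c$ are
positive and may change from line to line. Through
Section~\ref{S:VV} they may depend on $\Omega$, $\alpha$, $u^0$, $T$, and
fixed exponents, but they depend on $\nu$ only when we say so.

\section{Function Spaces}\label{S:Spaces}

\noindent Set
\begin{align*}
 H&=\{v\in L^2(\Omega)^2:\dv v=0,\ v\cdot\bn=0\text{ on }\Gamma\},\\
 Y&=\{v\in H^1(\Omega)^2: v\cdot\bn=0\text{ on }\Gamma\},
 \qquad V=Y\cap H.
\end{align*}
The orthogonal projection onto $H$ has the form $Pv=v-\nabla h$, where
$h$ solves a Neumann problem. If $v\in Y$ then $h\in H^2(\Omega)$, and
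$P:Y\to V$ is bounded. Also, $P$ is bounded on $L^p$ for $1<p<\infty$
\cite{SS}, locally uniformly in $p$ by interpolation.

We use the standard inequalities
\begin{equation}\label{e:Trace}
 \norm{f}_4^2+\norm{f}_{L^2(\Gamma)}^2\le C\norm{f}_2\norm{f}_{H^1},
 \qquad \norm{f}_{L^1(\Gamma)}\le C\norm{f}_{W^{1,1}}.
\end{equation}
Define the curvature $\kappa$ by $\partial_{\bt}\bn=\kappa\bt$. For $z$
and $v$ in $Y$, Theorem 3.1.1.1 of \cite{G} gives
\begin{equation}\label{e:Form}
 \cA(z,v):=\int_\Omega\big(\omega(z)\omega(v)+\dv z\,\dv v\big)
 =\int_\Omega\nabla z\cdot\nabla v+\int_\Gamma\kappa\,z\cdot v.
\end{equation}

Let $K[f]=\nabla^\perp\Delta_D^{-1}f$, where $\Delta_D$ is the Dirichlet
Laplacian. By \cite{Y62} (see Lemma 3.1 of \cite{K}), there is a constant
$C_0=C_0(\Omega)$ such that
\begin{equation}\label{e:CZ}
 \norm{\nabla K[f]}_p\le C_0\,p\norm{f}_p,\qquad 2\le p<\infty.
\end{equation}
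By the Schauder estimates, $K$ is bounded from
$C^{0,\beta}(\overline\Omega)$ to $C^1(\overline\Omega)$ for each
$\beta>0$. Every $v\in V$ has the $L^2$-orthogonal decomposition
\begin{equation}\label{e:Hodge}
 v=K[\omega(v)]+v_c,\qquad
 \norm{v_c}_{C^1(\overline\Omega)}\le C\norm{v}_2,
\end{equation}
where $v_c$ lies in the finite-dimensional space of curl-free elements of
$H$. Hence $\norm{v}_{W^{1,p}}\le C(p)(\norm{\omega(v)}_\infty+\norm{v}_2)$
for all finite $p$. The Gagliardo-Nirenberg inequality then gives
\begin{equation}\label{e:GN}
 \norm{v}_{C(\overline\Omega)}\le C(s)\norm{v}_2^{s}
 \big(\norm{\omega(v)}_\infty+\norm{v}_2\big)^{1-s},\qquad 0<s<1/2.
\end{equation}

\section{Weak Formulation}\label{S:Weak}

\noindent From now through Section~\ref{S:VV}, $u^0\in V$ and
$\omega^0=\omega(u^0)\in L^\infty(\Omega)$.

\begin{definition}
A weak solution to the Navier-Stokes equations with \eqref{e:Navier} is a
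field $u\in C([0,T];H)\cap L^2([0,T];V)$, with
$\partial_tu\in L^2([0,T];V')$ and $u(0)=u^0$, such that for almost every
$t$ and all $v\in V$,
\begin{equation}\label{e:NS}
 \langle\partial_tu,v\rangle+(u\cdot\nabla u,v)+\nu(\nabla u,\nabla v)
 =\nu\int_\Gamma(\kappa-\alpha)u\cdot v.
\end{equation}
\end{definition}

There is exactly one such solution $u_\nu$ (Theorem 6.1 of \cite{K}). For
fixed $\nu$, the usual uniqueness estimate shows that it depends
continuously on $u^0\in H$ in the norm of $C([0,T];H)$. By \eqref{e:Form}
and $u\cdot\nabla u=\omega(u)u^\perp+\nabla\abs{u}^2/2$, equation
\eqref{e:NS} is equivalent to
\begin{equation}\label{e:NS2}
 \langle\partial_tu,v\rangle+(\omega(u)u^\perp,v)+\nu\cA(u,v)
 =\nu\int_\Gamma g\,v\cdot\bt,\qquad g=(2\kappa-\alpha)u\cdot\bt.
\end{equation}
We write $\omega_\nu$ and $g_\nu$ for $\omega(u)$ and $g$ when $u=u_\nu$.

For the Euler equations we use Yudovich's theory \cite{Y63,MP}. There is
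a unique solution $\ub$ of \eqref{e:NS2} with $\nu=0$ whose vorticity
$\ob$ is bounded. It conserves energy, its flow maps $X_t$ are
area-preserving homeomorphisms, and $\ob(t)=\omega^0\circ X_t^{-1}$. In
particular, $\ob\in C([0,T];L^p)$ for finite $p$. Moreover,
\begin{equation}\label{e:Holder}
 \abs{X_t^{\pm1}(x)-X_t^{\pm1}(y)}\le C\abs{x-y}^\beta,
 \qquad 0\le t\le T,
\end{equation}
where $C$ and $\beta>0$ depend only on $\Omega$, $T$, and upper bounds
for $\norm{\omega^0}_\infty$ and $\norm{u^0}_2$.

\section{A Uniform Bound on the Vorticity}\label{S:Vorticity}

\noindent For smoother $\alpha$, the next bound is obtained from the
maximum principle in \cite{CMR}; see also \cite{FLP,K}. A dual form of
that argument needs no smoothness of $\alpha$.

\begin{lemma}\label{L:Vorticity}
For all $t\in[0,T]$ and $\nu\in(0,1]$,
\[
 \norm{\omega_\nu(t)}_\infty+\norm{u_\nu(t)}_\infty
 +\norm{g_\nu(t)}_{L^\infty(\Gamma)}\le C.
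\]
\end{lemma}

\begin{proof}
For $k\ge1$, replace $g$ in \eqref{e:NS2} by
$g_k=\max\{-k,\min\{k,g\}\}$. Since $\abs{g_k}\le C\abs{u}$,
\eqref{e:Trace} gives the usual energy estimate, and the Galerkin method
produces a weak solution $u$ of the modified problem. (By
\eqref{e:Trace}, the approximations converge strongly in
$L^2([0,T]\times\Gamma)$, which handles the term $g_k$.) It satisfies
$\norm{u(t)}_2\le e^{C\nu t}\norm{u^0}_2$ with $C$ independent of $k$.
Let $\omega=\omega(u)$.

Fix $t_1$ with $u(t_1)\in V$, and a nonnegative
$\varphi_1\in C_c^\infty(\Omega)$. Solve the backward problem
\[
 \partial_t\varphi+u\cdot\nabla\varphi+\nu\Delta\varphi=0,\qquad
 \varphi|_\Gamma=0,\qquad\varphi(t_1)=\varphi_1.
\]
We have $u\in L^4([0,T];L^4)$ and
$\norm{u\cdot\nabla\varphi}_2\le
C\norm{u}_4\norm{\nabla\varphi}_2^{1/2}\norm{\varphi}_{H^2}^{1/2}$. The
$H^1$ energy estimate therefore gives a solution with
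$\varphi\in L^2([0,t_1];H^2\cap H_0^1)$ and $\partial_t\varphi$ square
integrable. Testing with the negative part of $\varphi$ shows that
$\varphi\ge0$, so $\partial_{\bn}\varphi\le0$ on $\Gamma$. Integrating
the equation,
\begin{equation}\label{e:Mass}
 \int_\Omega\varphi_1=\int_\Omega\varphi(0)
 +\nu\int_0^{t_1}\!\!\int_\Gamma\abs{\partial_{\bn}\varphi}.
\end{equation}

The field $v=\nabla^\perp\varphi$ is in $L^2([0,t_1];V)$, and
$\partial_tv\in L^2([0,t_1];V')$ because $(z,v)=-(\omega(z),\varphi)$ for
$z\in V$. Also $u^\perp\cdot v=u\cdot\nabla\varphi$,
$\omega(v)=\Delta\varphi$, and $v\cdot\bt=\partial_{\bn}\varphi$. Using
$v$ in the modified equation gives
$\frac{d}{dt}(u,v)=\nu\int_\Gamma g_k\partial_{\bn}\varphi$, that is,
\[
 \int_\Omega\omega(t_1)\varphi_1=\int_\Omega\omega^0\varphi(0)
 +\nu\int_0^{t_1}\!\!\int_\Gamma g_k\abs{\partial_{\bn}\varphi}.
\]
Comparing with \eqref{e:Mass}, we find that
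\[
 M:=\norm{\omega}_{L^\infty([0,T]\times\Omega)}
 \le\max\{\norm{\omega^0}_\infty,
 \norm{g_k}_{L^\infty([0,T]\times\Gamma)}\}<\infty.
\]
By \eqref{e:GN}, $\abs{g_k}\le\abs{g}\le C(1+M)^{2/3}$. Thus $M$, $u$,
and $g$ are bounded independently of $k$ and $\nu$. For large $k$ we have
$g_k=g$, and so $u=u_\nu$. The bounds hold at every time because
$u_\nu\in C([0,T];H)$.
\end{proof}

\section{Integrability of the Strain}\label{S:Strain}

\begin{definition}\label{D:Tstar}
With $C_0$ as in \eqref{e:CZ}, let
\[
 \delta=\inf_{f\in C(\overline\Omega)}\norm{\omega^0-f}_\infty,\qquad
 T_*=\frac{1}{2eC_0\delta}\in(0,\infty].
\]
\end{definition}

\begin{lemma}\label{L:Entropy}
Let $0<\gamma<2T_*$ and $T<\infty$. There is a constant $C$ such that,
for all $t\in[0,T]$ and all $f\ge0$ with $\int_\Omega f=1$,
\begin{equation}\label{e:Entropy}
 \int_\Omega\abs{\nabla\ub(t)}f\le\frac1\gamma\int_\Omega f\log f+C.
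\end{equation}
\end{lemma}

\begin{proof}
Write $\omega^0=f_1+f_2$, with $f_1$ Lipschitz and
$eC_0\gamma\norm{f_2}_\infty<1$. By \eqref{e:Holder}, the functions
$f_1\circ X_t^{-1}$ are bounded in $C^{0,\beta}$. So \eqref{e:Hodge} and
the Schauder estimate give
\[
 \abs{\nabla\ub(t)}\le C+\abs{\nabla K[f_2\circ X_t^{-1}]}.
\]
Expanding the exponential and using \eqref{e:CZ} and $j^j\le e^jj!$,
\[
 \int_\Omega e^{\gamma\abs{\nabla\ub(t)}}
 \le C+C\sum_{j\ge2}\big(eC_0\gamma\norm{f_2}_\infty\big)^j\le C.
\]
Finally, Jensen's inequality for the measure $f\,dx$ gives
\[
 \int_\Omega f\big(\gamma\abs{\nabla\ub}-\log f\big)
 \le\log\int_\Omega e^{\gamma\abs{\nabla\ub}}.\qedhere
\]
\end{proof}

\section{Removing the Pressure}\label{S:Pressure}

\noindent Let $w=u_\nu-\ub$. By Lemma~\ref{L:Vorticity}, $w$ and
$\omega(w)$ are bounded uniformly in $\nu$, so $w$ is uniformly bounded
in $W^{1,p}$ for each finite $p$. For $z,v\in Y$ define
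\begin{align*}
 \cL z&=\ub\cdot\nabla z+z^j\nabla\ub^j
   =\omega(z)\ub^\perp+\nabla(\ub\cdot z),\\
 \ell(v)&=\int_\Gamma g_\nu\,v\cdot\bt-\int_\Omega\ob\,\omega(v),
 \qquad F(v)=-(\omega_\nu w^\perp,v)+\nu\ell(v).
\end{align*}
We have $\omega_\nu u_\nu^\perp-\ob\,\ub^\perp
=\omega(w)\ub^\perp+\omega_\nu w^\perp$. Subtracting the Euler equations
from \eqref{e:NS2} therefore gives
\begin{equation}\label{e:w}
 \langle\partial_tw,v\rangle+(\cL w,v)+\nu\cA(w,v)=F(v)
 \quad\text{for all }v\in V.
\end{equation}

We now regard $F$ as given and drop the divergence constraint:
\begin{equation}\label{e:m}
 \langle\partial_tm,v\rangle+(\cL m,v)+\nu\cA(m,v)=F(v)
 \quad\text{for all }v\in Y,\qquad m(0)=0.
\end{equation}

\begin{lemma}\label{L:m}
Problem \eqref{e:m} has a unique solution
$m\in C([0,T];L^2)\cap L^2([0,T];Y)$ with $\partial_tm\in L^2([0,T];Y')$,
and $Pm=w$.
\end{lemma}

\begin{proof}
The bilinear form in \eqref{e:m} is bounded on $Y$, and
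$F\in L^\infty([0,T];Y')$. Since
$\abs{(\cL z,z)}\le\norm{\nabla\ub}_2\norm{z}_4^2$, \eqref{e:Trace} and
\eqref{e:Form} imply
\begin{equation}\label{e:Garding}
 (\cL z,z)+\nu\cA(z,z)\ge\frac\nu2\norm{z}_{H^1}^2-C(\nu)\norm{z}_2^2.
\end{equation}
Existence and uniqueness follow from the standard theory of linear
parabolic problems in variational form.

Write $m=Pm+\nabla h$ and let $v\in V$. Then $(\nabla h,v)=0$,
$\cA(\nabla h,v)=0$, and
$(\cL\nabla h,v)=(\nabla(\ub\cdot\nabla h),v)=0$. Hence $Pm-w$ solves
\eqref{e:w} with zero right side and zero initial value. It vanishes by
\eqref{e:Garding} and Gronwall's lemma.
\end{proof}

The next lemma is what improves $O(\sqrt\nu)$ to $o(\sqrt\nu)$.

\begin{lemma}\label{L:ell}
Let $1<r\le2$. For each $\epsilon>0$ there is a constant $C_\epsilon$,
independent of $\nu$ and of $t\in[0,T]$, such that
\[
 \abs{\ell(v)}\le\epsilon\norm{\nabla v}_r+C_\epsilon\norm{v}_r
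 \quad\text{for all }v\in Y.
\]
\end{lemma}

\begin{proof}
The boundary term satisfies such a bound because $g_\nu$ is uniformly
bounded and the trace map $W^{1,r}(\Omega)\to L^1(\Gamma)$ is compact.
The set $\{\ob(t):0\le t\le T\}$ is compact in $L^{r'}$, so each of its
elements is within $\epsilon$ of one of finitely many functions
$f_i\in C_c^\infty(\Omega)$. For that $f_i$,
\[
 \abs{(\ob,\omega(v))}\le\epsilon\norm{\omega(v)}_r
 +\norm{\nabla f_i}_{r'}\norm{v}_r.
\]
Rescaling $\epsilon$ completes the proof.
\end{proof}

\section{Vanishing Viscosity}\label{S:VV}

\begin{theorem}\label{T:Main}
Let $\Gamma$ be $C^{2,\eta}$ for some $\eta>0$ and let
$\alpha\in L^\infty(\Gamma)$. Let $u^0\in V$ have bounded vorticity, and
let $T_*$ be as in Definition~\ref{D:Tstar}.

\textup{(a)} If $2\le q<\infty$ and $T<2T_*/q$, there is a bounded
function $\varepsilon$ on $(0,1]$, with $\varepsilon(\nu)\to0$ as
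$\nu\to0$, such that
\[
 \norm{u_\nu(t)-\ub(t)}_{L^q(\Omega)}\le\varepsilon(\nu)\sqrt{\nu t},
 \qquad 0\le t\le T.
\]

\textup{(b)} For the same $q$ and $T$,
\[
 \norm{u_\nu-\ub}_{L^\infty([0,T];L^{q+1}(\Gamma))}
 =o\big(\nu^{q/(2q+2)}\big).
\]

\textup{(c)} If $0<T_0<T_*$ and $T_0\le T<\infty$, then
\[
 \norm{u_\nu(t)-\ub(t)}_{L^2(\Omega)}
 \le C\nu^{\frac12\exp\left(-\frac{t-T_0}{2T_0}\right)},
 \qquad T_0\le t\le T.
\]
\end{theorem}

\begin{proof}
(a) Choose $\gamma$ with $qT<\gamma<2T_*$, and define $p=p(t)$ by
\[
 \frac1{p(t)}=\frac1q-\frac{T-t}{\gamma}.
\]
Then $q\le p(t)\le p_0:=p(0)<\infty$ and $\dot p=-p^2/\gamma$. The
constants below are uniform for $p\in[2,p_0]$. With $m$ as in
Lemma~\ref{L:m}, put
\[
 \Phi=\abs{m}^{p-2}m,\qquad Z=\norm{m}_p,\qquad
 E^2=\int_\Omega\abs{m}^{p-2}\abs{\nabla m}^2.
\]
By Lemma~\ref{L:Chain}, $\Phi\in L^2([0,T];Y)$, the function $Z^p$ is
absolutely continuous, and
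\begin{equation}\label{e:Chain}
 \frac{d}{dt}Z^p=p\langle\partial_tm,\Phi\rangle
 +\dot p\int_\Omega\abs{m}^p\log\abs{m}.
\end{equation}

We take $v=\Phi$ in \eqref{e:m} and estimate each term. The transport
part of $\cL$ contributes nothing, so
\[
 \abs{(\cL m,\Phi)}\le\int_\Omega\abs{\nabla\ub}\abs{m}^p.
\]
We have $\nabla m\cdot\nabla\Phi\ge\abs{m}^{p-2}\abs{\nabla m}^2$. Using
\eqref{e:Form}, and \eqref{e:Trace} for the function $\abs{m}^p$,
\[
 \cA(m,\Phi)\ge E^2-C(Z^p+Z^{p/2}E)\ge\tfrac12E^2-CZ^p.
\]
Since $w=Pm$, Lemma~\ref{L:Vorticity} gives
\[
 \abs{(\omega_\nu w^\perp,\Phi)}\le C\norm{Pm}_pZ^{p-1}\le CZ^p.
\]
For the conjugate exponent $p'$ we have $\norm{\Phi}_{p'}=Z^{p-1}$ and,
by H\"older's inequality, $\norm{\nabla\Phi}_{p'}\le(p-1)Z^{(p-2)/2}E$.
Lemma~\ref{L:ell} with $r=p_0'\le p'$ now yields
\begin{align*}
 \nu\abs{\ell(\Phi)}
 &\le C\nu\epsilon Z^{(p-2)/2}E+CC_\epsilon\nu Z^{p-1}\\
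 &\le\frac\nu2E^2+Z^p+C\nu(\epsilon^2+C_\epsilon^2\nu)Z^{p-2}.
\end{align*}
Let $\sigma(\nu)=\inf_{\epsilon>0}(\epsilon^2+C_\epsilon^2\nu)$. This
function is bounded on $(0,1]$ and tends to $0$ with $\nu$. Adding the
four estimates,
\begin{equation}\label{e:Tested}
 \langle\partial_tm,\Phi\rangle\le\int_\Omega\abs{\nabla\ub}\abs{m}^p
 +CZ^p+C\nu\sigma(\nu)Z^{p-2}.
\end{equation}

At times when $Z>0$, set $f=\abs{m}^p/Z^p$, so that $\int_\Omega f=1$.
From \eqref{e:Chain} and \eqref{e:Tested},
\begin{align*}
 \frac{\dot Z}{Z}
 &=\frac{\langle\partial_tm,\Phi\rangle}{Z^p}
   +\frac{\dot p}{p^2}\int_\Omega f\log f\\
 &\le\int_\Omega\abs{\nabla\ub}f-\frac1\gamma\int_\Omega f\log f
   +C+\frac{C\nu\sigma(\nu)}{Z^2}.
\end{align*}
By Lemma~\ref{L:Entropy}, the first two terms on the last line add up to
at most $C$. Thus
\[
 \frac{d}{dt}Z^2\le CZ^2+C\nu\sigma(\nu)
\]
on each component of $\{t:Z(t)>0\}$. Since $Z$ is continuous and $Z(0)=0$,
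it vanishes at the left endpoint of each component. Hence
$Z(t)^2\le C\nu\sigma(\nu)t$. As $\norm{w}_q=\norm{Pm}_q\le CZ$, this
proves (a).

(b) Choose $\tilde q>q$ with $T<2T_*/\tilde q$. By \eqref{e:Trace},
H\"older's inequality, and the uniform bounds on $w$ in $W^{1,p}$,
\[
 \int_\Gamma\abs{w}^{q+1}
 \le C\int_\Omega\abs{w}^q(\abs{w}+\abs{\nabla w})
 \le C\norm{w}_{\tilde q}^q.
\]
Now apply (a) with exponent $\tilde q$.

(c) Let $L=\norm{w}_2^2$. Taking $v=w$ in \eqref{e:w} and using
$\cA(w,w)\ge0$ and $\abs{\ell(w)}\le C$, we get
\[
 \dot L\le2\int_\Omega\abs{\nabla\ub}\abs{w}^2+C\nu.
\]
Choose $\gamma\in(2T_0,2T_*)$ and then $s\in(0,1/2)$ with
$2(1-s)/\gamma\le1/(2T_0)$. By \eqref{e:GN}, the density $f=\abs{w}^2/L$
is at most $CL^{s-1}$. So Lemma~\ref{L:Entropy} gives
\[
 \dot L\le\frac1{2T_0}L\log\frac{M}{L}+C\nu
\]
for a constant $M$, which we may take larger than $e(L+1)$ for all $t$
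and $\nu$. The function $x\log(M/x)$ increases on $(0,M/e)$. After
enlarging $M$ to absorb $C\nu$, we see that $y=L+\nu$ satisfies
$\dot y\le(2T_0)^{-1}y\log(M/y)$. Therefore
\[
 y(t)/M\le\big(y(T_0)/M\big)^{\exp(-(t-T_0)/(2T_0))},
\]
and $y(T_0)\le C\nu$ by (a).
\end{proof}

\begin{cor}\label{C:Continuous}
If $\omega^0\in C(\overline\Omega)$, then for all finite $T$ and $q$ and
all $s<1/2$,
\[
 \norm{u_\nu-\ub}_{L^\infty([0,T];L^q(\Omega))}=o(\sqrt\nu),\qquad
 \norm{u_\nu-\ub}_{L^\infty([0,T]\times\Omega)}=o(\nu^s).
\]
\end{cor}

\begin{proof}
Here $T_*=\infty$, which gives the first bound. For the second, use
$\norm{w}_\infty\le C\norm{w}_q^{1-2/q}\norm{w}_{W^{1,q}}^{2/q}$ with $q$
large.
\end{proof}

Parts (a) and (c) of Theorem~\ref{T:Main}, and
Corollary~\ref{C:Continuous}, also hold on the flat torus. There one
omits the boundary integrals, applies $K$ after subtracting the mean, and
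replaces Lemma~\ref{L:Vorticity} by the maximum principle.

\section{Oscillating Initial Data}\label{S:Waves}

\noindent In this section and the next, $\Omega$ is the unit disk and
$\alpha\in L^\infty(\Gamma)$ is arbitrary. We write $w_\nu[\omega^0]$ for
the difference $u_\nu-\ub$ arising from $u^0=K[\omega^0]$. Our lower
bounds come from waves that viscosity damps while their wavelength is
short, and that the Euler flow later stretches to a longer wavelength.

Fix $A>0$, $T>0$, and $q\in[2,\infty)$. Let $U$ be the Euler solution
with initial vorticity $\xi^0\in C^\infty(\overline\Omega)$. Denote its
vorticity by $\xi$ and its flow by $X_t=(X^1_t,X^2_t)$, and set
$D_t=\partial_t+U\cdot\nabla$. Given $a^0\in C_c^\infty(\Omega)$ with
$\abs{a^0}\le A$, define
\[
 a=a^0\circ X_t^{-1},\qquad \phi=X_T^1\circ X_t^{-1},\qquad
 \bk=\nabla\phi,
\]
and let $J$ solve $D_tJ=\abs{\bk}^2$, $J(0)=0$. Note that
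\begin{equation}\label{e:k}
 \phi(T,x)=x_1,\qquad D_t\bk^\perp=\bk^\perp\cdot\nabla U.
\end{equation}
For $N\ge1$ and $0<\nu\le N^{-2}$, put
\[
 \zeta_N=-\frac1{N^2}\Delta\Big(\frac{a^0\sin N\phi(0)}{\abs{\bk(0)}^2}\Big),
 \qquad h=a(T)\big(1-e^{-\nu N^2J(T)}\big).
\]

\begin{lemma}\label{L:Wave}
There are an absolute constant $n$ and a constant $C_1=C_1(A,T,q,\alpha)$
with the following property. Suppose that $B\ge2$ is an upper bound for
\[
 \norm{\xi^0}_{C^4},\qquad\norm{a^0}_{C^4},\qquad
 \exp\int_0^T\norm{\nabla U}_\infty\,dt,
\]
and that $N\ge C_1B^n$. Then
$\norm{\zeta_N}_\infty\le\norm{a^0}_\infty+C_1B^n/N$. If also
$\norm{h}_q^q\ge C_1B^nN^{-1/2}$, then
\[
 \norm{w_\nu[\xi^0+\zeta_N](T)}_q\ge\frac{\norm{h}_q}{4N}.
\]
\end{lemma}

\begin{proof}
In this proof $C=C(A,T,q,\alpha)$, and $O(\lambda)$ denotes a quantity
bounded by $C\lambda$ times an absolute power of $B$.

We first bound the coefficients. The maps $X_s\circ X_t^{-1}$ are $O(1)$
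in $C^1$, so $\xi$ is $O(1)$ in $C^{0,1/2}$. If $\xi$ is $O(1)$ in
$C^{j-1,1/2}$, then $U$ is $O(1)$ in $C^{j,1/2}$ by the Schauder
estimates. So are the maps $X_s\circ X_t^{-1}$: their derivatives of order
$j$, and the differences of those derivatives, solve linear ordinary
differential equations with coefficient $\nabla U$ and with sources
polynomial in quantities already bounded. For $j\le3$ this makes $\xi$ of
size $O(1)$ in $C^{j,1/2}$. By induction, $U$ and the flow maps are $O(1)$
in $C^4$. Also $B^{-1}\le\abs{\bk}\le B$ by \eqref{e:k}.

We now allow $0\le\nu\le N^{-2}$, and set
\[
 \mu=\nu N^2,\qquad b=ae^{-\mu J},\qquad
 \psi=b/\abs{\bk}^2,\qquad W=-\psi\bk^\perp.
\]
Then $\psi$ is $O(1)$ in $C^3$ and $D_t\psi$ is $O(1)$ in $C^1$. The field
\[
 z_\nu=-N^{-2}\nabla^\perp(\psi\sin N\phi)
 =N^{-1}W\cos N\phi-N^{-2}\nabla^\perp\psi\,\sin N\phi
\]
is divergence-free and compactly supported, and $z_\nu(0)=K[\zeta_N]$ for
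every $\nu$. Differentiating it gives
\[
 \zeta_N=a^0\sin N\phi(0)+O(N^{-1}),\qquad
 \abs{\nabla z_\nu}\le\abs{b}+O(N^{-1})\le A+1,
\]
provided $C_1$ and $n$ are large. This proves the first assertion.

Because $W\cdot\bk=0$, we have $z_\nu\cdot\nabla z_\nu=O(N^{-2})$. Hence
\[
 D_tz_\nu+z_\nu\cdot\nabla U+z_\nu\cdot\nabla z_\nu-\nu\Delta(U+z_\nu)
 =N^{-1}\mathbf{r}\cos N\phi+O(N^{-2}),
\]
where $\mathbf{r}=D_tW+W\cdot\nabla U+\mu\abs{\bk}^2W$. By \eqref{e:k},
\[
 -\mathbf{r}\cdot\bk^\perp
 =\abs{\bk}^2D_t\psi+\psi D_t\abs{\bk}^2+\mu\abs{\bk}^4\psi
 =D_tb+\mu\abs{\bk}^2b=0.
\]
So $\mathbf{r}=\lambda\bk$ with $\lambda$ of size $O(1)$ in $C^1$, and
\[
 N^{-1}\mathbf{r}\cos N\phi=\nabla(N^{-2}\lambda\sin N\phi)+O(N^{-2}).
\]
Thus $\tilde u=U+z_\nu$ satisfies
$\partial_t\tilde u+\tilde u\cdot\nabla\tilde u-\nu\Delta\tilde u=R$ up to
a gradient, with $R=O(N^{-2})$.

Let $u$ solve \eqref{e:NS} with initial vorticity $\xi^0+\zeta_N$; for
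$\nu=0$ this is the smooth Euler solution. The difference $y=u-\tilde u$
vanishes initially. Since $\tilde u=U$ near $\Gamma$,
\[
 \frac12\frac{d}{dt}\norm{y}_2^2+\nu\norm{\nabla y}_2^2
 =-(y\cdot\nabla\tilde u+R,y)
 +\nu\int_\Gamma\big((\kappa-\alpha)(y+U)-\partial_{\bn}U\big)\cdot y.
\]
By \eqref{e:Trace}, the boundary term is at most
\[
 C\nu^{1/2}\norm{y}_{L^2(\Gamma)}^2+O(\nu^{3/2})
 \le\nu\norm{\nabla y}_2^2+C\norm{y}_2^2+O(N^{-3}).
\]
Therefore
$\frac{d}{dt}\norm{y}_2^2\le(2\norm{\nabla U}_\infty+C)\norm{y}_2^2
+O(N^{-3})$, and $\norm{y(T)}_2=O(N^{-3/2})$.

Apply this once with viscosity $\nu$ and once with viscosity $0$. As
$\bk(T)=\mathbf{e}_1$, we obtain
\[
 w_\nu[\xi^0+\zeta_N](T)=N^{-1}h\cos(Nx_1)\,\mathbf{e}_2+O(N^{-3/2})
 \quad\text{in }L^2.
\]
Pair this identity with $\abs{h}^{q-2}h\cos(Nx_1)\mathbf{e}_2$. An
integration by parts gives $\int_\Omega\abs{h}^q\cos(2Nx_1)=O(N^{-1})$, so
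\[
 \norm{w_\nu[\xi^0+\zeta_N](T)}_q\norm{h}_q^{q-1}
 \ge\frac{\norm{h}_q^q}{2N}-O(N^{-3/2}).
\]
The second assertion follows when $C_1$ and $n$ are large enough.
\end{proof}

\section{Sharpness}\label{S:Sharp}

\noindent Let $\Omega_R=\{\abs{x}<R\}$, and let $\cS$ be the set of
functions in $C_c^\infty(\Omega\setminus\{0\})$ that are odd in each
variable. If $\xi^0\in\cS$, then by uniqueness the flow commutes with
reflection in either axis. It therefore fixes the origin and preserves
each quadrant, and $\phi$ is odd in $x_1$ and even in $x_2$. Consequently
$\zeta_N\in\cS$ whenever $a^0$ is even in $x_1$, odd in $x_2$, and zero
near the origin.

\begin{lemma}\label{L:Step}
Let $2\le q<\infty$ and $S>\pi/(q-1)$. There is $\theta=\theta(q,S)>0$
such that the following holds. Let $A>0$, $T=S/A$, $0<R<1$, and
$\nu_0>0$. Suppose that $\xi_*\in\cS$ vanishes on $\Omega_R$ and that
$\abs{\xi_*}\le A$. Then there are $\nu\in(0,\nu_0)$ and $\zeta\in\cS$,
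supported in $\Omega_R$ with $\abs{\zeta}\le A$, such that
\[
 \norm{w_\nu[\xi_*+\zeta](T)}_q>\nu^{1/2-\theta}.
\]
\end{lemma}

\begin{proof}
Choose $M\in(0,A)$ and $s$, with $M/A$ and $s$ depending only on $q$ and
$S$, such that
\[
 \frac2{q-1}<s<\lambda T,\qquad\text{where }\lambda=\frac{2M}{\pi}.
\]
Let $\rho>0$ be small and put $d=\rho^{1+s}$. Constants in this proof are
independent of $\rho$. Take a radial $\chi\in C_c^\infty(\Omega_R)$ with
$0\le\chi\le1$ and $\chi=1$ on $\Omega_{R/2}$. Take also a smooth odd
nondecreasing function $\Sigma$ that vanishes near $0$ and equals $1$ on
$[1,\infty)$. We use the notation of Section~\ref{S:Waves} with
\[
 \xi^0=\xi_*+M\chi(x)\,\Sigma(x_1/d^4)\,\Sigma(x_2/d^4).
\]
Then $\xi^0\in\cS$ and $\abs{\xi^0}\le A$.

\smallskip
\noindent\textit{Step 1: the velocity near the origin.}
By \eqref{e:Holder}, there is $R'>0$ independent of $\rho$ such that
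$X_t^{-1}(\Omega_{R'})\subset\Omega_{R/2}$ for $t\le T$. The function
\[
 f(t)=\big(\xi(t)-M\sgn(x_1x_2)\big)\mathbf{1}_{\Omega_{R'}}
\]
is then bounded by $M$ and vanishes off a set of area at most $Cd^4$.
Hence $\norm{K[f]}_\infty\le C\norm{f}_4\le Cd$.

In polar coordinates $(r,\varphi)$, let
\[
 \Psi=\frac2\pi x_1x_2\log r+r^2G(\varphi),\qquad
 G(\varphi)=\sum_{j=3,5,7,\dots}\frac{\sin2j\varphi}{\pi j(1-j^2)}.
\]
Here $G''+4G=\sgn(\sin2\varphi)-\frac4\pi\sin2\varphi$. It follows that
$r^2G$ has bounded second derivatives and that
$\Delta\Psi=\sgn(x_1x_2)$. The function $\Delta_D^{-1}(\xi-f)-M\Psi$ is
harmonic and uniformly bounded in $\Omega_{R'}$. So, in $\Omega_{R'/2}$,
\[
 U=\nabla^\perp(\lambda x_1x_2\log r+\Xi)+K[f],
\]
where $\Xi$ is odd in each variable and $\abs{\nabla^2\Xi}\le C$. Oddness
gives $\abs{\partial_2\Xi}\le C\abs{x_1}$ and
$\abs{\partial_1\Xi}\le C\abs{x_2}$. Therefore
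\begin{equation}\label{e:Hyperbolic}
\begin{split}
 \abs{U^1-\lambda x_1\log(1/r)}&\le C(\abs{x_1}+d),\\
 \abs{U^2+\lambda x_2\log(1/r)}&\le C(\abs{x_2}+d).
\end{split}
\end{equation}

\smallskip
\noindent\textit{Step 2: stretching.}
Consider the trajectory starting at $(d,x_2)$, where $0<x_2<\rho$. It
stays in the first quadrant and, by \eqref{e:Holder}, within $C\rho^\beta$
of the origin. In that region, for small $\rho$, \eqref{e:Hyperbolic}
shows that $U^1>0$ where $x_1\ge d$ and that $U^2<0$ where $x_2\ge d$.
Thus $X_t^1$ increases and $X_t^2\le\rho$. If we had $X_T^1\le\rho$, then
$\abs{X_t}\le2\rho$ on $[0,T]$, and \eqref{e:Hyperbolic} would give
\[
 X_T^1\ge c\,d\rho^{-\lambda T}=c\rho^{1+s-\lambda T}>\rho,
\]
a contradiction. So $X_T^1(d,x_2)>\rho$, while $X_T^1(0,x_2)=0$.

Let $Q=(0,d)\times(\rho/2,\rho)$. Since $\bk(0)=\nabla X_T^1$,
integration in $x_1$ shows that $\int_Q\abs{\bk(0)}\ge\rho^{-s}\abs{Q}$.
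Put $\Lambda_0=\rho^{-s}/4$. There must be some $\Lambda\ge\Lambda_0$ for
which
\[
 E=\{x\in Q:\abs{\bk(0,x)}>\Lambda\}\quad\text{satisfies}\quad
 \abs{E}\ge(\Lambda_0/\Lambda)^q\abs{Q}.
\]
Indeed, otherwise integrating the distribution function would give
$\int_Q\abs{\bk(0)}\le\frac{q}{q-1}\Lambda_0\abs{Q}
\le\rho^{-s}\abs{Q}/2$. As $\abs{Q}=\rho^{2+s}/2$,
\begin{equation}\label{e:Gain}
 \Lambda\abs{E}^{1/q}\ge c\rho^{-\sigma},\qquad
 \sigma:=s-\frac{2+s}{q}>0.
\end{equation}

\smallskip
\noindent\textit{Step 3: polynomial bounds.}
The logarithmic estimate for the Biot-Savart law in the disk (see Section
2 of \cite{KS}) states that
\[
 \norm{\nabla U}_\infty\le C_2A\log(e+\norm{\nabla\xi}_\infty/A)
\]
when $\abs{\xi}\le A$, with $C_2$ absolute. Also
$\norm{\nabla\xi(t)}_\infty\le\norm{\nabla\xi^0}_\infty
\exp\int_0^t\norm{\nabla U}_\infty$. By Gronwall's lemma, for $t\le T$ and
small $\rho$,
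\begin{equation}\label{e:Lip}
 \norm{\nabla U(t)}_\infty
 \le C_2Ae^{C_2S}\log(e+Cd^{-4})\le\frac{n_1}{T}\log\frac1\rho,
\end{equation}
where $n_1$ depends only on $q$ and $S$. We take $n_1>16(1+s)$.

Choose $a^0$ even in $x_1$, odd in $x_2$, and supported in
$\Omega_{4\rho}\setminus\{0\}$, with $\abs{a^0}\le(A-M)/2$,
$a^0=(A-M)/2$ on $Q$, and $\norm{a^0}_{C^4}\le C\rho^{-4}$. For small
$\rho$, Lemma~\ref{L:Wave} applies with $B=\rho^{-n_1}$. Moreover,
$1\le\Lambda\le B$, because $E$ is not empty and $\abs{\bk}\le B$.

\smallskip
\noindent\textit{Step 4: the frequency and the viscosity.}
Set
\[
 N=B^{2(n+q+1)},\qquad\nu=(N\Lambda)^{-2}.
\]
By \eqref{e:k} and \eqref{e:Lip},
$\abs{\bk(t,X_t(x))}\ge\Lambda\rho^{n_1t/T}$ for $x\in E$. Hence
$\nu N^2J(T)\ge c/\log(1/\rho)$ on $X_T(E)$, and $h$ has a lower bound of
the same form there. By \eqref{e:Gain}, for small $\rho$,
\[
 \norm{h}_q\ge\frac{c\abs{E}^{1/q}}{\log(1/\rho)}
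 \ge\frac{4\rho^{-\sigma/2}}{\Lambda}\ge\frac1B.
\]
Since $C_1B^nN^{-1/2}=C_1B^{-q-1}$, all the hypotheses of
Lemma~\ref{L:Wave} hold when $\rho$ is small.

Let $\zeta=\xi^0-\xi_*+\zeta_N$. It lies in $\cS$, is supported in
$\Omega_R$, and satisfies $\abs{\zeta}\le M+(A-M)/2+C_1B^n/N\le A$. The
lemma gives
\[
 \norm{w_\nu[\xi_*+\zeta](T)}_q\ge\rho^{-\sigma/2}\sqrt\nu.
\]
Finally, $\nu\to0$ as $\rho\to0$, while $\nu\ge(NB)^{-2}=\rho^{n_2}$ with
$n_2=n_2(q,S)$. The conclusion follows with $\theta=\sigma/(4n_2)$.
\end{proof}

In part (c) below the vorticity lies in the uniqueness class of
\cite{Y95}, and $\ub$ denotes the corresponding Euler solution.

\begin{theorem}\label{T:Sharp}
Let $\Omega$ be the unit disk and let $\alpha\in L^\infty(\Gamma)$. In
each of the following cases there are a compactly supported $\omega^0$,
smooth away from the origin, and a sequence $\nu_j\to0$ with the stated
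properties.

\textup{(a)} Given $2\le q<\infty$, $A>0$, and $T>\pi/((q-1)A)$, we have
$\norm{\omega^0}_\infty\le A$ and, for some $\theta>0$,
\[
 \norm{u_{\nu_j}(T)-\ub(T)}_{L^q(\Omega)}>\nu_j^{1/2-\theta}.
\]

\textup{(b)} Given $T>0$ and a function $\varepsilon(\nu)$ tending to $0$
with $\nu$, we have $\omega^0\in C(\overline\Omega)$ and
\[
 \norm{u_{\nu_j}(T)-\ub(T)}_{L^2(\Omega)}>\varepsilon(\nu_j)\sqrt{\nu_j}.
\]

\textup{(c)} Given $\Theta:[2,\infty)\to[1,\infty)$ with
$\Theta(p)\to\infty$ as $p\to\infty$, we have
$\norm{\omega^0}_p\le\min\{\Theta(p),1+\log p\}$ for all $p\ge2$ and, for
some $\theta>0$ and some times $T_j\to0$,
\[
 \norm{u_{\nu_j}(T_j)-\ub(T_j)}_{L^2(\Omega)}>\nu_j^{1/2-\theta}.
\]
\end{theorem}

\begin{proof}
Fix $\nu$ and $t$. The map $\omega^0\mapsto w_\nu[\omega^0](t)$ is
continuous in the $L^2$-norms at each smooth $\omega^0$. For the viscous
solution this was noted in Section~\ref{S:Weak}. For the Euler solution it
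follows from the energy estimate
\[
 \norm{\ub(t)-U(t)}_2\le\norm{\ub(0)-U(0)}_2
 \exp\int_0^t\norm{\nabla U}_\infty,
\]
in which only $U$ needs to be smooth. The $L^q$-norm is lower
semicontinuous under $L^2$ convergence. Hence a strict lower bound on
$\norm{w_\nu[\omega^0](t)}_q$ at a smooth $\omega^0$ persists in an
$L^2$-neighborhood.

Take $(A_j,T_j)=(A,T)$ in case (a), $(2^{-j},T)$ in case (b), and
$(j,4/j)$ in case (c). Starting from $\xi_0=0$, we construct
$\xi_j=\xi_{j-1}+\zeta^{(j)}\in\cS$ and $\nu_j<1/j$ such that the $j$-th
inequality of the theorem holds for the initial vorticity $\xi_j$. It then
holds in a closed $L^2$-ball of some radius $r_j>0$ about $\xi_j$.

At step $j$, choose $R_j<2^{-j}$ so small that $\xi_{j-1}$ vanishes on
$\Omega_{R_j}$ and
\begin{equation}\label{e:Small}
 A_j\abs{\Omega_{R_j}}^{1/2}\le2^{-j}r_i\quad\text{for }1\le i<j.
\end{equation}
In case (c), require also that
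\[
 A_j\abs{\Omega_{R_j}}^{1/p}\le2^{-j}\min\{\Theta(p),1+\log p\}
 \quad\text{for all }p\ge2.
\]
This is automatic for $p$ beyond a threshold independent of $R_j$, and it
holds for the remaining $p$ once $R_j$ is small.

We now choose $\zeta^{(j)}\in\cS$, supported in $\Omega_{R_j}$, with
$\abs{\zeta^{(j)}}\le A_j$. In case (a) we use Lemma~\ref{L:Step} with
$S=AT$, and in case (c) we use it with $q=2$ and $S=4$. In both cases
$\theta$ does not depend on $j$.

In case (b) we use Lemma~\ref{L:Wave} with $q=2$, $\xi^0=\xi_{j-1}$, and
$\nu=N^{-2}$. We take a nonzero
$a^0\in C_c^\infty(\Omega_{R_j}\setminus\{0\})$, even in $x_1$ and odd in
$x_2$, with $\abs{a^0}\le A_j/2$. Then $h$ is nonzero and independent of
$N$. For large $N$ we have $\varepsilon(N^{-2})<\norm{h}_2/4$, and we set
$\zeta^{(j)}=\zeta_N$ and $\nu_j=N^{-2}$.

Let $\omega^0=\sum_j\zeta^{(j)}$. The supports of the summands are
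disjoint and accumulate only at the origin. So $\omega^0$ is bounded by
$A$ in case (a), is continuous in case (b), and obeys the stated $L^p$
bounds in case (c). By \eqref{e:Small},
$\norm{\omega^0-\xi_j}_2\le r_j$ for every $j$. All the inequalities
therefore hold for $\omega^0$.
\end{proof}

Thus, in the disk, the supremum of the times up to which the rate
$\sqrt\nu$ holds in $L^q$ for every $\omega^0$ with $\abs{\omega^0}\le A$
lies between $1/(eC_0qA)$ and $\pi/((q-1)A)$.

\appendix
\section{The Chain Rule}\label{S:Chain}

\noindent Here $\nu>0$ is fixed, and constants may depend on it.

\begin{lemma}\label{L:Chain}
Let $m$ solve \eqref{e:m}, and let $p:[0,T]\to[2,p_0]$ be $C^1$. Then
$\Phi=\abs{m}^{p-2}m$ lies in $L^2([0,T];Y)$, the function
$Z^p=\int_\Omega\abs{m}^p$ is absolutely continuous on $[0,T]$, and
\eqref{e:Chain} holds almost everywhere.
\end{lemma}

\begin{proof}
For $k\ge1$, set
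\[
 G_k=\int_0^{\abs{m}}\min\{s,k\}^{p-2}s\,ds,\qquad
 \mu_k=\min\{\abs{m},k\},\qquad\Phi_k=\mu_k^{p-2}m.
\]
The field $\Phi_k$ is a globally Lipschitz function of $m$ and is parallel
to $m$, so it lies in $L^2([0,T];Y)$. We have
\begin{equation}\label{e:Truncated}
 \int_\Omega G_k(t)=\int_0^t\Big(\langle\partial_tm,\Phi_k\rangle
 +\dot p\int_\Omega\partial_pG_k\Big).
\end{equation}
To see this, regularize $m$ in time. The time derivatives converge
strongly in $L^2([0,T];Y')$, the corresponding fields $\Phi_k$ converge
weakly in $L^2([0,T];Y)$, and $G_k$ and $\partial_pG_k$ grow at most
quadratically in $m$.

Suppose first that $p$ is constant. Let $z_k=\mu_k^{(p-2)/2}m$ and
$E_k^2=\int_\Omega\mu_k^{p-2}\abs{\nabla m}^2$. With constants independent
of $k$,
\begin{gather*}
 \abs{z_k}^2\le pG_k,\qquad\norm{\nabla z_k}_2\le CE_k,\qquad
 (\nabla m,\nabla\Phi_k)\ge E_k^2,\\
 \norm{\Phi_k}_{W^{1,1}}\le C(1+\norm{z_k}_2)(\norm{z_k}_2+E_k),
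\end{gather*}
where the last bound uses $\mu_k^{(p-2)/2}\le1+\abs{z_k}$. Also
$(\ub\cdot\nabla m,\Phi_k)=\int_\Omega\ub\cdot\nabla G_k=0$, and
$\abs{F(v)}\le C\norm{v}_{W^{1,1}}$ by Lemma~\ref{L:Vorticity}. So
\eqref{e:m} and \eqref{e:Trace} give
\begin{align*}
 \frac{d}{dt}\int_\Omega G_k+\nu E_k^2
 &\le C\big(\norm{z_k}_4^2+\norm{z_k}_{L^2(\Gamma)}^2
   +\norm{\Phi_k}_{W^{1,1}}\big)\\
 &\le\frac\nu2E_k^2+C\Big(1+\int_\Omega G_k\Big).
\end{align*}
Apply Gronwall's lemma and let $k\to\infty$. For every finite $p\ge2$ we
obtain
\[
 \sup_{t\le T}\norm{m(t)}_p<\infty,\qquad
 \int_0^T\!\!\int_\Omega\abs{m}^{p-2}\abs{\nabla m}^2<\infty.
\]

Now let $p$ vary. We have
$\abs{\nabla\Phi_k}\le C(1+\abs{m}^{p_0-2})\abs{\nabla m}$, which is square
integrable by the bound just proved with exponent $2p_0-2$. Dominated
convergence shows that $\Phi_k\to\Phi$ in $L^2([0,T];Y)$. The functions
$G_k$ and $\abs{\partial_pG_k}$ are dominated by $C(1+\abs{m}^{p_0+1})$.
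Hence \eqref{e:Truncated} passes to the limit, with $\abs{m}^p/p$ in place
of $G_k$. The product rule then gives \eqref{e:Chain}.
\end{proof}

\end{document}
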